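# Switchable sets and polyomino ideals: a counterexample to the zig-zag walk conjecture and a classification of prime thin polyominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Mascia, Rinaldo and Romeo that a polyomino ideal is prime whenever the polyomino has no zig-zag walk. For thin polyominoes we replace it by a necessary and sufficient criterion, stated in terms of switchable sets in the sense of Swanson and Taylor. We also determine which thin polyominoes are Cohen–Macaulay, and show that these are exactly the ones whose h-polynomial is the rook polynomial. Explicit examples show that the rook polynomial conjectures fail in general and that polyomino ideals need not be radical.

## 1. Introduction

Let $K$ be any field. A *cell* is a unit square $\langle i,j\rangle=[i,i+1]\times[j,j+1]$ with $i,j\in\mathbb Z$. A *polyomino* $P$ is a finite edge-connected set of cells. It is *thin* if it contains no $2\times2$ block of cells. An *inner rectangle* is a rectangle that is a union of cells of $P$.

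Let $V$ be the set of vertices of the cells of $P$, and let $R=K[x_v:v\in V]$. Qureshi's *polyomino ideal* $I_P\subset R$ [Q] is generated by the minors $x_ax_b-x_cx_e$, where $\{a,b\}$ and $\{c,e\}$ are the two pairs of opposite corners of an inner rectangle. Put
$$K[P]=R/I_P,\qquad d=|V|-|P|.$$

A *closed walk* is a cyclic sequence of inner rectangles $Q_1,\dots,Q_\ell$ and vertices $v_1,\dots,v_\ell$ such that $v_i,v_{i+1}$ are adjacent corners of $Q_i$ and $Q_i\cap Q_{i+1}=\{v_{i+1}\}$. Let $z_i$ be the corner of $Q_i$ opposite to $v_i$. A *zig-zag walk* [MRR] is a closed walk with distinct $Q_i$ in which no inner rectangle contains both $z_i$ and $z_j$ for $i\ne j$.

### Previous results

**Primality.** Polyominoes without holes have prime ideals [HS, QSS]. Mascia, Rinaldo and Romeo proved that a zig-zag walk makes $I_P$ non-prime, and conjectured the converse [MRR, Conjecture 4.6]. This *zig-zag walk conjecture* is known for:

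- polyominoes with at most 14 cells, and grid polyominoes [MRR];
- closed paths [CN] and weakly closed paths [CNU];
- certain classes with quadratic Gröbner bases [WG];
- dilated closed paths [L].

Further special classes are listed in [L] (September 2026), where the conjecture is stated as open.

**Height and radicality.** Herzog, Hibi and Moradi [HHM] proved that $\operatorname{ht}I_P\le|P|$, with equality when $I_P$ is unmixed. All closed paths are Cohen–Macaulay [CJN]. To my knowledge, no polyomino was known for which $\operatorname{ht}I_P<|P|$, or for which $I_P$ is not radical. See [NQ] for a survey.

**Rook polynomials.** The rook polynomial $r_P(t)$ counts, by size, the sets of cells no two of which lie in a common inner rectangle of width or height one. Rinaldo and Romeo [RR] conjectured that the h-polynomial of $K[P]$ equals $r_P$ exactly when $P$ is thin. Equality is known for thin polyominoes without holes [RR], closed paths [CJN], grid polyominoes [DN], and the thin members of the classes in [WG]. The switching rook polynomial conjecture [JN, Conjecture 4.9] predicts the same equality for thin $P$.

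### New results

**Theorem A.** There is a thin polyomino with 42 cells that has no zig-zag walk and whose ideal is not prime. In fact, in each of its closed walks some $z_i,z_j$ are opposite corners of an inner rectangle.

The second statement shows that the conjecture remains false if the condition on the $z_i$ is relaxed to forbid only opposite corners.

**Theorem B.**

1. There is a thin polyomino with 21 cells whose ideal is not radical.
2. For every $k\ge1$ there is a thin polyomino with $24k-1$ cells and $\operatorname{ht}I_P\le|P|-k$. Its ideal is not unmixed, and its h-polynomial is not $r_P$. Thus both rook polynomial conjectures are false.

Call $S\subseteq V$ **switchable** if, whenever $S$ contains two opposite corners of an inner rectangle, it contains all four. Such a rectangle is an *$S$-rectangle*. Define
$$\delta(S)=\#\{v\in S: v\text{ is not the lower left corner of an }S\text{-rectangle}\}.$$
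Note that $\delta(V)=d$.

**Theorem C.** Let $P$ be any thin polyomino.

1. The following are equivalent:
   - (a) $\delta(S)\le d$ for every switchable $S$;
   - (b) $\operatorname{ht}I_P=|P|$;
   - (c) $I_P$ is unmixed;
   - (d) $K[P]$ is Cohen–Macaulay;
   - (e) the h-polynomial of $K[P]$ is $r_P$.
2. $I_P$ is prime if and only if $\delta(S)<d$ for every switchable $S\ne V$.

In particular, every prime thin polyomino is Cohen–Macaulay and has h-polynomial $r_P$. None of these properties depends on $K$.

The method comes from Swanson and Taylor's work on conditional independence ideals [ST]. They index primes by sets of surviving variables that are closed under switching, and they transport minors along paths by multiplying by surviving variables. We use the first device to compute dimensions and the second to produce zero divisors and nilpotents. For Theorem C we combine these with a Koszul complex argument. No proof relies on a computer calculation.

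## 2. Switchable sets

Let $S$ be switchable. Let $\Lambda_S\subseteq\mathbb Z^S$ be generated by the exponent differences of the minors of the $S$-rectangles, and put
$$\mathfrak p_S=(x_v:v\notin S)+(x^\alpha-x^\beta:\alpha,\beta\in\mathbb N^S,\ \alpha-\beta\in\Lambda_S).$$

The next proposition is the analogue of the main theorem of [ST]. A description of these primes through the complementary "admissible sets" appears in [CNV]. We include a proof because we need the dimension formula.

**Proposition 1.** Each $\mathfrak p_S$ is a prime containing $I_P$, and $\dim R/\mathfrak p_S=\delta(S)$. Every minimal prime of $I_P$ has this form. The prime $\mathfrak p_V$ is minimal, and it agrees with $I_P$ once all variables are inverted.

*Proof.* Suppose $a$ is the lower left corner of some $S$-rectangle, and take $a$ as the origin. If $[0,p]\times[0,q]$ and $[0,p']\times[0,q']$ are $S$-rectangles with $p<p'$ and $q>q'$, their intersection has the opposite corners $(p,0),(0,q')\in S$. So there is a smallest $S$-rectangle $Q_a=[0,p]\times[0,q]$ with lower left corner $a$.

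Any other such rectangle $[0,p']\times[0,q']$ is tiled by $Q_a$, $[p,p']\times[0,q']$ and $[0,p]\times[q,q']$, omitting degenerate pieces. Each piece has two opposite corners in $S$, so it is an $S$-rectangle. Exponent differences add under this tiling. By induction on area, the vectors of the $Q_a$ generate $\Lambda_S$.

The vector of $Q_a$ has coefficient $1$ at $a$ and is otherwise supported on lexicographically later vertices. Hence $\mathbb Z^S/\Lambda_S$ is free of rank $\delta(S)$, and $R/\mathfrak p_S$ is a toric domain of that dimension. An inner rectangle that is not an $S$-rectangle has a corner outside $S$ on each diagonal. Therefore $I_P\subseteq\mathfrak p_S$.

Now let $\mathfrak p\supseteq I_P$ be prime. Then $S=\{v:x_v\notin\mathfrak p\}$ is switchable. The map $\mathbb Z^S\to\operatorname{Frac}(R/\mathfrak p)^\times$, $\alpha\mapsto x^\alpha$, kills $\Lambda_S$, so $\mathfrak p\supseteq\mathfrak p_S$. Among the $\mathfrak p_S$, only $\mathfrak p_V$ contains no variable, so it is minimal. After all variables are inverted, both $K[P]$ and $R/\mathfrak p_V$ become the group algebra of $\mathbb Z^V/\Lambda_V$. ∎

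**Corollary 2.** For every polyomino, $\dim K[P]=\max_S\delta(S)$. If $I_P$ is prime, then $\delta(S)<d$ for every switchable $S\ne V$.

*Proof.* The first claim is immediate. If $I_P$ is prime, then $I_P=\mathfrak p_V\subsetneq\mathfrak p_S$. ∎

From now on $P$ is thin with at least two cells; Theorem C is trivial for one cell. A *strip* is a maximal inner rectangle. It is a row or column of $n\ge2$ cells, with two *long sides* and $n+1$ transversal unit edges, called *rungs*. The variables on a strip $\sigma$ form a $2\times(n+1)$ matrix $M_\sigma$, and $I_P$ is generated by the 2-minors of these matrices. This gives a simple test.

> $(*)$ Suppose each strip meets $S$ either in a subset of one long side, or in the set of endpoints of some of its rungs. Then $S$ is switchable. The $S$-rectangles are the rectangles between two rungs of a strip whose endpoints all lie in $S$.

In the pictures, `#` marks a cell of $P$, and the bottom left position is $\langle0,0\rangle$.

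## 3. Proof of Theorem A

Let $P$ be the following thin polyomino with 42 cells.

```
. # # # . . # # # . . # # # .
# # . # # # . # . # # # . # #
# . . . . # . # . # . . . . #
# # . . . # # # # # . . . # #
. # # # # . . . . . # # # # .
```

It is symmetric under the reflection $x\mapsto15-x$. Let $\Gamma$ be the boundary of the rectangle $[1,14]\times[1,4]$.

### The ideal is not prime

Let $T$ consist of the 32 lattice points of $\Gamma$ together with $(2,2),(2,3),(13,2),(13,3)$. Put $S=V\setminus T$. Up to reflection, the strips are as follows.

| Strips | Intersection with $S$ |
|---|---|
| $[1,5]\times[0,1]$, $[5,10]\times[1,2]$, $[3,6]\times[3,4]$, $[1,4]\times[4,5]$, $[6,9]\times[4,5]$, $[0,1]\times[1,4]$ | one long side |
| $[0,2]\times[1,2]$, $[0,2]\times[3,4]$, $[1,2]\times[0,2]$, $[1,2]\times[3,5]$ | one rung |
| $[3,4]\times[3,5]$ | rungs at heights 3, 5 |
| $[5,6]\times[1,4]$ | rungs at heights 2, 3 |
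| $[7,8]\times[1,5]$ | rungs at heights 2, 3, 5 |

By $(*)$, $S$ is switchable. The lower left corners of $S$-rectangles are
$$(3,3),\ (11,3),\ (5,2),\ (9,2),\ (7,2),\ (7,3).$$
Thus $\delta(S)=|V|-36-6=d$. By Corollary 2, $I_P$ is not prime.

### There is no zig-zag walk

Suppose there is a closed walk in which no two $z_i$ are opposite corners of an inner rectangle.

Call a vertex a *hinge* if two diagonally opposite cells at it belong to $P$. By thinness, this pair of cells is unique. Since $Q_{i-1}\cap Q_i=\{v_i\}$, each $v_i$ is a hinge, and $Q_{i-1},Q_i$ contain one each of its two cells. The hinges with $x\le7$ are:

- on $\Gamma$: $(1,1),(2,1),(5,1),(1,2),(1,3),(1,4),(2,4),(3,4),(4,4),(6,4),(7,4)$;
- off $\Gamma$: $(5,3),(6,2),(7,2)$.

The remaining hinges are their mirror images. We first exclude the hinges off $\Gamma$.

*The hinge $(5,3)$.* One of its cells is $\langle4,3\rangle$. In an inner rectangle containing this cell and having corner $(5,3)$, the adjacent corners are among $(3,3),(4,3),(5,4)$. None is a hinge. So $(5,3)$ is not a $v_i$.

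*The hinge $(6,2)$.* Its cells are $\langle5,2\rangle$ and $\langle6,1\rangle$. Through the first cell, the possible adjacent corners are $(5,2),(6,3),(6,4)$, and only $(6,4)$ is a hinge. Through the second, they are the non-hinge $(6,1)$ and the points $(p,2)$ with $7\le p\le10$. This leaves two cases.

- The walk contains $(6,4)\to(6,2)\to(p,2)$. The two $z$'s are $(5,2)$ and $(p,1)$, which are opposite corners of $[5,p]\times[1,2]$.
- The walk contains $(p,2)\to(6,2)\to(6,4)$. The two $z$'s are $(6,1)$ and $(5,4)$, which are opposite corners of $[5,6]\times[1,4]$.

Both contradict our assumption.

*The hinge $(7,2)$.* Through its cell $\langle6,1\rangle$, the possible adjacent corners are $(7,1),(5,2),(6,2)$. The only hinge among them has just been excluded.

By symmetry, all $v_i$ lie on $\Gamma$. The only horizontal or vertical chords of $\Gamma$ joining two hinges are
$$[1,14]\times\{2\},\quad[1,14]\times\{3\},\quad\{2\}\times[1,4],\quad\{13\}\times[1,4].$$
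None is a side of an inner rectangle, so every step $v_iv_{i+1}$ runs along $\Gamma$. Consecutive steps meet in only one point, so the walk never reverses direction. It therefore goes all the way around $\Gamma$. After reflecting, we may assume that it goes counterclockwise.

The step covering $[7,8]\times\{1\}$ lies within $[5,10]\times\{1\}$, whose only hinges are its endpoints. So this step is $(5,1)\to(10,1)$, with rectangle $[5,10]\times[1,2]$ and $z=(10,2)$.

The step covering $[9,10]\times\{4\}$ lies within $[9,12]\times\{4\}$, and $(10,4)$ is not a hinge. So this step is $(p,4)\to(9,4)$ with $p\in\{11,12\}$, with rectangle $[9,p]\times[3,4]$ and $z=(9,3)$.

But $(10,2)$ and $(9,3)$ are opposite corners of the cell $\langle9,2\rangle\in P$. This contradiction proves Theorem A. ∎

**Remark.** Non-primality can also be checked directly. Multiply the relations along the closed walk
$$(1,1),(5,1),(10,1),(14,1),(14,4),(12,4),(9,4),(6,4),(3,4),(1,4).$$
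This gives $x_{1,1}f\in I_P$, where
$$\begin{aligned}f={}&x_{5,0}x_{10,2}x_{14,0}x_{15,4}x_{12,5}x_{9,3}x_{6,5}x_{3,3}x_{1,5}x_{0,1}\\&-x_{1,0}x_{5,2}x_{10,0}x_{15,1}x_{14,5}x_{12,3}x_{9,5}x_{6,3}x_{3,5}x_{0,4}.\end{aligned}$$
The indicator vector of $S\setminus\{(5,0)\}$ is a zero of $I_P$ at which $f=-1$. So $f\notin I_P$.

## 4. Proof of Theorem B

### A non-radical ideal

Let $P$ be the thin polyomino with 21 cells shown on the left. The array on the right assigns to each vertex an element of $K[e]/(e^2)$. Its bottom left position is the point $(0,0)$.

```
                   . 1 1 1 1 1 .
. # # # # .        1 e e e e e 1
# # . . # #        1 e e e e e 1
# . # # . #        0 0 0 0 e e 1
. # # . # #        . 1 1 1 e e 1
. . # . # .        . . 1 1 1 1 .
. . # # # .        . . 1 1 1 1 .
```

On the strip $[2,4]\times[3,4]$, all entries are multiples of $e$. On every other strip, one long side is a multiple of the other. So the array defines a homomorphism $\varphi:K[P]\to K[e]/(e^2)$.

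Write $x_{ij}$ for $x_{(i,j)}$. The following inner minors vanish in $K[P]$:
$$\begin{array}{lll}
x_{23}x_{12}=x_{13}x_{22},&x_{13}x_{04}=x_{14}x_{03},&x_{14}x_{26}=x_{24}x_{16},\\
x_{43}x_{51}=x_{53}x_{41},&x_{53}x_{64}=x_{54}x_{63},&x_{54}x_{46}=x_{44}x_{56},\\
x_{24}x_{05}=x_{25}x_{04},&x_{25}x_{46}=x_{45}x_{26},&x_{45}x_{64}=x_{44}x_{65}.
\end{array}$$
Chaining each row gives
$$\alpha_1x_{23}=\beta_1x_{24},\qquad\alpha_2x_{43}=\beta_2x_{44},\qquad\alpha_3x_{24}=\beta_3x_{44},$$
where
$$\begin{array}{lll}
\alpha_1=x_{12}x_{04}x_{26},&\alpha_2=x_{51}x_{64}x_{46},&\alpha_3=x_{05}x_{46}x_{64},\\
\beta_1=x_{22}x_{03}x_{16},&\beta_2=x_{41}x_{63}x_{56},&\beta_3=x_{04}x_{26}x_{65}.
\end{array}$$

Put $\Delta=\alpha_1\beta_2-\alpha_2\beta_1$. Multiplying the relation $x_{23}x_{44}=x_{24}x_{43}$ by $\alpha_1\alpha_2$ gives $x_{24}x_{44}\Delta=0$. Hence $g=\alpha_3x_{24}\Delta$ satisfies
$$g^2=\alpha_3\beta_3x_{24}x_{44}\Delta^2=0.$$
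But $\varphi(g)=e\ne0$. So $I_P$ is not radical.

### Small height

Consider the following thin polyomino, with 23 cells and 44 vertices.

```
. # # # # # .
# . . # . . #
# . # # # . #
# # . # . # #
. # # # # # .
```

Let $S$ consist of the 20 vertices on the boundary of $[0,7]\times[0,5]$, together with $(2,3),(3,3),(4,3),(5,3)$. The central strip $[3,4]\times[0,5]$ meets $S$ in its rungs at heights $0,3,5$. Every other strip meets $S$ in one long side or in one rung.

Take the $k$ translates of this polyomino by $(0,6j)$, for $0\le j<k$. Join them by the cells $\langle3,6j+5\rangle$, for $0\le j<k-1$. The resulting thin polyomino $P$ has $24k-1$ cells and $44k$ vertices, so $d=20k+1$.

Let $S'$ be the union of the translates of $S$. By $(*)$, it is switchable. All $S'$-rectangles lie in the central strip, which has $3k$ rungs in $S'$. Therefore
$$\delta(S')=24k-(3k-1)=d+k,$$
and so $\operatorname{ht}I_P\le|P|-k$. The minimal prime $\mathfrak p_V$ has height $|P|$, so $I_P$ is not unmixed.

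Finally, a polyomino ideal contains no linear forms. Hence, for every polyomino,
$$[t]\,h_{K[P]}(t)=\operatorname{ht}I_P,\qquad[t]\,r_P(t)=|P|.\tag{1}$$
So the two polynomials differ here. ∎

## 5. Proof of Theorem C

We present $K[P]$ as the zeroth homology of a complex of maximal Cohen–Macaulay modules whose length is the expected codimension. We use two classical results.

- **Hochster's theorem** [H]. The algebra of a normal affine monoid over a field is Cohen–Macaulay.
- **The acyclicity lemma** [PS]. Let $0\to G_\nu\to\dots\to G_0$ be a complex of finite modules over a Noetherian local ring. If $\operatorname{depth}G_i\ge i$ for all $i$, and $H_i$ has finite length for $i>0$, then $H_i=0$ for $i>0$.

### 5.1. A presentation

Every cell lies in one or two strips. We use the following terms.

- A *junction* is a cell lying in two strips.
- A *free rung* is a rung that is not a side of a junction.
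- A *site* is a junction or a free rung. We write $s\in\sigma$ if $s$ is a junction or a free rung of the strip $\sigma$.
- A *link* is a pair of junctions sharing a side.
- A *pinch* is a vertex lying in exactly two cells, these being diagonally opposite.

Let $N,J,F,L,D$ be the numbers of strips, junctions, free rungs, links and pinches. Let $n_\sigma,J_\sigma,F_\sigma,L_\sigma$ count the cells, junctions, free rungs and links in $\sigma$. Counting the rungs of $\sigma$ gives
$$n_\sigma+1=F_\sigma+2J_\sigma-L_\sigma.\tag{2}$$

The sites containing a vertex $v$ are as follows.

- If $v$ lies in one cell, there is exactly one site.
- If $v$ lies in exactly two cells and they are adjacent, there is one site, unless both cells are junctions. In that case there are two, and they form a link.
- If $v$ is a pinch, there are two sites, one from each cell.
- If $v$ lies in three cells, the sites are the middle cell and whichever of the other two cells are junctions. Each of those is linked to the middle cell.

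Thus the sites at $v$ form a tree whose edges are links or the pinch at $v$. Each link contributes an edge at two vertices, so
$$|V|=4J+2F-2L-D.$$
Summing (2), and using $\sum n_\sigma=|P|+J$, gives $|P|=F+3J-L-N$. With $\nu=L+D$ we obtain
$$d=N+J+F-\nu.\tag{3}$$

Let $C$ be the polynomial ring with variables $a_{\sigma,0},a_{\sigma,1}$ for each strip and $y_s$ for each site. Grade it by $\mathbb Z^N$, with
$$\deg a_{\sigma,i}=\mathbf e_\sigma,\qquad\deg y_s=-\sum_{\sigma\ni s}\mathbf e_\sigma.$$
Label the long sides of each strip by $0$ and $1$. For a vertex $v$ of a site $s$, put
$$m_{s,v}=y_s\prod_{\sigma\ni s}a_{\sigma,\lambda(\sigma,v)},$$
where $\lambda(\sigma,v)$ is the label of the long side of $\sigma$ containing $v$.

The degree zero subring $A=C_0$ is generated by the $m_{s,v}$, because in a monomial of degree zero the $a$-factors can be distributed among the $y$-factors. The grading has rank $N$, and some monomial of degree zero involves every variable. So $A$ is a domain with
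$$\dim A=N+J+F=d+\nu.$$

We now define $\nu$ homogeneous elements $g_1,\dots,g_\nu$ of $C$.

- For a pinch $v$ with sites $s,s'$, take $g=m_{s,v}-m_{s',v}$. It has degree $0$.
- For a link $\{c,c'\}$ in $\sigma$, let $\tau,\tau'$ be the other strips through $c,c'$. Let their common side lie on the long sides $i$ of $\tau$ and $i'$ of $\tau'$. Take $g=y_ca_{\tau,i}-y_{c'}a_{\tau',i'}$. It has degree $-\mathbf e_\sigma$.

Let $\mathfrak a\subset A$ be the degree zero part of the ideal $(g_1,\dots,g_\nu)C$.

**Lemma 3.** $A/\mathfrak a\cong K[P]$, with $m_{s,v}\mapsto x_v$.

*Proof.* Introduce a variable $X_{s,v}$ for each generator $m_{s,v}$. For each strip $\sigma$, form a matrix $\widetilde M_\sigma$ of these variables. Its two rows correspond to the long sides. It has one column for each free rung of $\sigma$ and two columns for each junction of $\sigma$.

We claim that the 2-minors of the $\widetilde M_\sigma$ generate the kernel of $K[X_{s,v}]\to A$. The kernel is spanned by differences of monomials with the same image. Two such monomials involve the same multiset of sites. For each $\sigma$, they also have the same number of factors with $\sigma$-label $1$. Modulo the minors of $\widetilde M_\sigma$, we may exchange the $\sigma$-labels of any two factors and leave all other labels unchanged. Such exchanges turn one monomial into the other, which proves the claim.

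Next, $C_{\mathbf e_\sigma}=a_{\sigma,0}A+a_{\sigma,1}A$. So $\mathfrak a$ is generated by the pinch elements and by the products $a_{\sigma,0}g$ and $a_{\sigma,1}g$ for the links. These products are the differences $m_{c,v}-m_{c',v}$ at the two endpoints $v$ of the common side.

By the tree description above, these relations identify exactly the variables $X_{s,v}$ with the same $v$. They turn $\widetilde M_\sigma$ into $M_\sigma$, possibly with repeated columns. ∎

Let $G_\bullet$ be the degree zero part of the Koszul complex of $g_1,\dots,g_\nu$ over $C$. It is a complex of $A$-modules of length $\nu$. Its homology is annihilated by $\mathfrak a$, and $H_0(G_\bullet)=K[P]$.

### 5.2. The terms are maximal Cohen–Macaulay

**Lemma 4.** Each $G_i$ is a finite maximal Cohen–Macaulay $A$-module.

*Proof.* Each $G_i$ is a direct sum of modules $C_{\mathbf j}$. Here $\mathbf j=\sum j_\sigma\mathbf e_\sigma$, and $j_\sigma$ is the number of links in $\sigma$ belonging to some set $E$ of links. Fix $E$, and let $n$ be the number of variables of $C$. We construct a rational exponent vector $b\in[0,1)^n$ of degree $-\mathbf j$.

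The key observation is this: *if $\{c,c'\}$ is a link in one strip through $c$, then $c$ is an end cell of the other strip through $c$.* Say the link is horizontal. The junction $c'$ has a neighbour above or below it. If $c$ had neighbours both above and below, then $P$ would contain a $2\times2$ block.

The links of $E$ in a strip $\sigma$ form disjoint paths. For a junction $c\in\sigma$ lying on such a path with $m$ links, put $w_\sigma(c)=m/(m+1)$. For the other junctions of $\sigma$, put $w_\sigma(c)=0$. A path with $m$ links has $m+1$ cells, so
$$\sum_{c\in\sigma}w_\sigma(c)=j_\sigma.$$

For a junction $c$ in the strips $\sigma,\tau$, set $b(y_c)=\max\{w_\sigma(c),w_\tau(c)\}$. For a free rung $s$, set $b(y_s)=0$. By the observation, $b(y_c)=w_\sigma(c)$ unless $c$ is one of the two end cells of $\sigma$. At each end cell the excess is less than $1$. Hence $B_\sigma=\sum_{s\in\sigma}b(y_s)$ satisfies
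$$j_\sigma\le B_\sigma<j_\sigma+2.$$
Set $b(a_{\sigma,0})=b(a_{\sigma,1})=(B_\sigma-j_\sigma)/2$. Then $b\in[0,1)^n$ and $\deg b=-\mathbf j$.

We finish with an argument due to Stanley [S]. Let $p$ be a common denominator of the entries of $b$, and let
$$H=\{\gamma\in\tfrac1p\mathbb N^n:\deg\gamma=0\}.$$
This is a normal affine monoid, and $K[H]$ is a finite extension domain of $A$. By Hochster's theorem it is a maximal Cohen–Macaulay $A$-module. It splits as an $A$-module according to the class of $\gamma$ modulo $\mathbb Z^n$. Since $b\in[0,1)^n$, the elements of $H$ in the class of $b$ are exactly the $b+\gamma'$ with $\gamma'\in\mathbb N^n$ and $\deg\gamma'=\mathbf j$. So $C_{\mathbf j}$ is isomorphic to a direct summand of $K[H]$. ∎

**Lemma 5.** If $\dim K[P]=d$, then $H_i(G_\bullet)=0$ for $i>0$, and $K[P]$ is Cohen–Macaulay.

*Proof.* The hypothesis says that $\operatorname{ht}\mathfrak a=\nu$. Suppose $\bigoplus_{i>0}H_i(G_\bullet)\ne0$, and choose a prime $\mathfrak q$ minimal in its support. Then $\mathfrak q\supseteq\mathfrak a$, so by Lemma 4 each $(G_i)_{\mathfrak q}$ has depth $\operatorname{ht}\mathfrak q\ge\nu$. The higher homology of $(G_\bullet)_{\mathfrak q}$ is nonzero of finite length. This contradicts the acyclicity lemma.

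So $G_\bullet$ resolves $A/\mathfrak a$. For every prime $\mathfrak q\supseteq\mathfrak a$, the depth lemma now gives
$$\operatorname{depth}(A/\mathfrak a)_{\mathfrak q}\ge\operatorname{ht}\mathfrak q-\nu\ge\dim(A/\mathfrak a)_{\mathfrak q}.\qquad∎$$

### 5.3. The Euler characteristic

Give $C$ a second grading, in which each $y_s$ has degree $1$ and each $a_{\sigma,i}$ has degree $0$. Every $g_i$ has degree $1$, and the induced grading on $K[P]$ is the standard one. Let $\chi(t)$ be the alternating sum of the Hilbert series of the $G_i$.

**Lemma 6.** $\chi(t)=r_P(t)/(1-t)^d$.

*Proof.* Put $f_\sigma=F_\sigma-L_\sigma$ and $\theta=t/(1-t)$. By the definition of $G_\bullet$, the series $\chi(t)$ is the constant term in the variables $u_\sigma$ of
$$(1-t)^D\prod_\sigma\frac{(1-t/u_\sigma)^{-f_\sigma}}{(1-u_\sigma)^2}\prod_{c}\frac1{1-t/(u_\sigma u_\tau)}.$$
The last product runs over the junctions $c$, with $\sigma,\tau$ the two strips through $c$.

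Expand that product using exponents $k_c\ge0$, and put $k_\sigma=\sum_{c\in\sigma}k_c$. If $(1-t)^{-f}=\sum\eta_it^i$, then the constant term in $u$ of $u^{-k}(1-t/u)^{-f}(1-u)^{-2}$ is
$$\sum_i\eta_it^i(k+i+1)=(1-t)^{-f}(k+1+f\theta).$$

For a polynomial $\psi$ in the $k_c$, define
$$\mathbb E\psi=(1-t)^J\sum_{k\in\mathbb N^J}t^{|k|}\psi(k).$$
For $0<t<1$, this is the expectation with respect to independent geometric variables $k_c$ of mean $\theta$ and variance $t/(1-t)^2$. We obtain
$$\chi(t)=(1-t)^{\nu-F-J}\;\mathbb E\prod_\sigma(k_\sigma+1+f_\sigma\theta).$$
By (2),
$$k_\sigma+1+f_\sigma\theta=\sum_{c\in\sigma}(k_c-\theta)+\frac{1+(n_\sigma-J_\sigma)t}{1-t}.$$

Expand the product over $\sigma$. A term has zero expectation unless each $k_c-\theta$ is chosen from both strips through $c$ or from neither. The surviving terms therefore correspond to sets $M$ of junctions with no two in a common strip. The expectation equals
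$$(1-t)^{-N}\sum_Mt^{|M|}\prod_{\sigma\text{ containing no cell of }M}\bigl(1+(n_\sigma-J_\sigma)t\bigr).$$

The sum is $r_P(t)$. Indeed, $M$ records the rooks on junctions, and each remaining strip holds at most one rook, on one of its $n_\sigma-J_\sigma$ other cells. Now apply (3). ∎

### 5.4. Conclusion

*Part 1.* Conditions (a) and (b) are equivalent by Corollary 2. Lemma 5 gives (b)⇒(d). The implication (d)⇒(c) holds for any homogeneous ideal. We have (c)⇒(b) because $\mathfrak p_V$ is a minimal prime of height $|P|$.

If (b) holds, then Lemmas 5 and 6 show that $K[P]$ has dimension $d$ and Hilbert series $r_P(t)/(1-t)^d$. This is (e). Finally, (e)⇒(b) by (1).

*Part 2.* Necessity is Corollary 2. Conversely, suppose $\delta(S)<d$ for every switchable $S\ne V$. By Part 1, $I_P$ is unmixed and $\dim K[P]=d$. By Proposition 1, its only associated prime is $\mathfrak p_V$. So every variable is a nonzerodivisor on $K[P]$. Since $I_P$ and $\mathfrak p_V$ agree after the variables are inverted, $I_P=\mathfrak p_V$. ∎

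## 6. What remains open

By Corollary 2, the condition that $\delta(S)<d$ for all switchable $S\ne V$ is necessary for the primality of every polyomino. I have proved sufficiency only for thin polyominoes, and I do not know whether it holds in general. The examples above are not claimed to be the smallest possible.

## References

- [CJN] C. Cisto, R. Jahangir, F. Navarra, *On Cohen–Macaulay non-prime collections of cells*, arXiv:2401.09152.
- [CN] C. Cisto, F. Navarra, *Primality of closed path polyominoes*, J. Algebra Appl. 22 (2023).
- [CNU] C. Cisto, F. Navarra, R. Utano, *Primality of weakly connected collections of cells and weakly closed path polyominoes*, Illinois J. Math. 66 (2022).
- [CNV] C. Cisto, F. Navarra, D. Veer, *Polyocollection ideals and primary decomposition of polyomino ideals*, J. Algebra 641 (2024).
- [DN] R. Dinu, F. Navarra, *On the rook polynomial of grid polyominoes*, arXiv:2309.01818.
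- [H] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).
- [HHM] J. Herzog, T. Hibi, S. Moradi, *Binomial ideals attached to finite collections of cells*, arXiv:2205.06715.
- [HS] J. Herzog, S. Saeedi Madani, *The coordinate ring of a simple polyomino*, Illinois J. Math. 58 (2014).
- [JN] R. Jahangir, F. Navarra, *Shellable simplicial complex and switching rook polynomial of frame polyominoes*, J. Pure Appl. Algebra 228 (2024).
- [L] N. Larney, *Primality of dilated closed path polyominoes*, arXiv:2609.30086.
- [MRR] C. Mascia, G. Rinaldo, F. Romeo, *Primality of multiply connected polyominoes*, Illinois J. Math. 64 (2020).
- [NQ] F. Navarra, A. A. Qureshi, *Recent advances in the theory of polyomino ideals*, arXiv:2511.22778.
- [PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).
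- [Q] A. A. Qureshi, *Ideals generated by 2-minors, collections of cells and stack polyominoes*, J. Algebra 357 (2012).
- [QSS] A. A. Qureshi, T. Shibuta, A. Shikama, *Simple polyominoes are prime*, arXiv:1501.05107.
- [RR] G. Rinaldo, F. Romeo, *Hilbert series of simple thin polyominoes*, arXiv:2006.08512.
- [S] R. P. Stanley, *Linear Diophantine equations and local cohomology*, Invent. Math. 68 (1982).
- [ST] I. Swanson, A. Taylor, *Minimal primes of ideals arising from conditional independence statements*, J. Algebra 392 (2013).
- [WG] H. Wang, J. Guo, *A class of polyocollection ideals with quadratic Gröbner bases*, arXiv:2607.22108.
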